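\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\vV}{\mathfrak{V}}
\newcommand{\vW}{\mathfrak{W}}
\newcommand{\vA}{\mathfrak{A}}
\newcommand{\pV}{\mathbf{V}}
\newcommand{\pW}{\mathbf{W}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\pfin}{p\text{-}\mathit{fin}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\crd}{\operatorname{crd}}

\title{Recursive inseparability and undecidability\\ of joins of varieties and pseudovarieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

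\begin{document}
\maketitle

\begin{abstract}
The paper deals with the membership problem for the join of two classes of groups defined by laws. For finite semigroups, it has been known since 1992 that the join of two decidable pseudovarieties can be undecidable. We prove that this also happens for finite groups, and even for finite $p$-groups, where $p$ is any prime. First, we construct a group word whose values in suitable finite $p$-groups represent any prescribed locally constant function of three $p$-adic arguments. Second, we show that, for every proper variety $\vW$ containing the finite $p$-groups of derived length at most four, there is a solvable variety $\vV$, defined by a single law, such that membership of finite groups in $\vV\vee\vW$ is undecidable. The same holds for the join of the corresponding pseudovarieties and for every class between the two joins. In particular, $\vW$ may be the variety of solvable groups of derived length at most $d$, for any $d\geqslant 4$; the two problems are then $\Pi^0_1$-complete and $\Sigma^0_1$-complete, respectively. Third, we show that no such example exists for $d\leqslant 2$, or for the pseudovariety of all finite solvable groups.
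\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Questions under consideration}

We study an algorithmic problem for classes of finite groups. A \emph{pseudovariety} is a class of finite algebras closed under subalgebras, homomorphic images, and finite direct products. It is \emph{decidable} if some algorithm recognizes its members from their multiplication tables. By Eilenberg's correspondence~\cite{Eil}, many decision problems for regular languages are membership problems for pseudovarieties. It is therefore a basic task to find out which operations on pseudovarieties preserve decidability; see the survey~\cite{Alm}.

The simplest of these operations is the join, which corresponds to the direct product. Albert, Baldinger, and Rhodes~\cite{ABR} proved that the join of two decidable pseudovarieties of semigroups can be undecidable. Auinger and Steinberg~\cite{AS} found a decidable pseudovariety of solvable groups whose join with the pseudovariety of aperiodic monoids is undecidable. Thus one of the two classes may consist of groups. As far as we know, the case where both do has remained open:
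\begin{itemize}
\item \textit{Is the join of two decidable pseudovarieties of groups decidable, at least when each of them is defined by finitely many laws?}
\end{itemize}
We shall see that the answer is negative.

There is a parallel question for varieties, in which infinite groups may serve as factors:
\begin{itemize}
\item \textit{Given two finitely based varieties of groups, can one decide whether a finite group belongs to their join?}
\end{itemize}
Kleiman~\cite{Kl79} constructed a finitely based variety of groups whose set of laws is undecidable. This does not answer the question, since our input is a finite group rather than a word, and the finite members of a finitely based variety always form a decidable class. Again, the answer is negative.

One could still hope for an algorithm when one of the two classes is a familiar one:
\begin{itemize}
\item \textit{Are these joins decidable if one of the varieties is $\vA^d$, the variety of solvable groups of derived length at most~$d$?}
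\end{itemize}
We show that they are for $d\leqslant 2$ and that they need not be for $d\geqslant 4$. The case $d=3$ is left open.

All the negative answers come from one statement, Theorem~\ref{th:main}. Let $p$ be a prime, and let $\vW$ be \emph{any} variety that satisfies a non-trivial law and contains the finite $p$-groups of derived length at most four. We construct a finitely based variety $\vV$ such that no decidable class lies between the following two classes:
\begin{itemize}
\item the sections of the products $K_1\times K_2$ of finite $p$-groups $K_1\in\vV$ and $K_2\in\vA^4$;
\item the finite groups in $\vV\vee\vW$.
\end{itemize}

\subsection{Outline of the technical part}

The general scheme goes back to Trakhtenbrot~\cite{Tra}. We use it in the form with one machine and two halting states, as in Rybakov~\cite[Section~2]{Ryb}. With every input $n$ we associate a finite group~$\Gamma_n$. If the machine reaches the first halting state, its computation yields a common law of $\vV$ and $\vW$ that fails in~$\Gamma_n$. If it reaches the second, the computation yields finite groups $K_1$ and $K_2$ as above such that $\Gamma_n$ is a section of $K_1\times K_2$.

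To describe computations by laws, we need a word that behaves like a predicate letter. The difficulty is that a law must hold under every substitution, and most substitutions produce linear combinations of the intended values. We control these by cancellation modulo~$p$. For example, let $H$ be a finite group, let $\langle\cdot,\cdot\rangle$ be a symmetric bilinear form on $\mathbb{F}_2[H]$ invariant under right translations, and let $g\in H$ be an involution. Then, for $\mu=\sum\mu_hh$,
$$
\langle\mu,\mu g\rangle=\sum_h\mu_h\langle h,hg\rangle,
$$
because the other terms cancel in pairs. Cancellation of this kind lies behind the infinitely based varieties of Bryant~\cite{Bry} and Kleiman~\cite{Kl73}, and the use of words with independently prescribed values is due to Kleiman~\cite{Kl79,Kl83}. Here the involution is replaced by an elementary abelian subgroup of order~$p^6$, from which a whole configuration of the machine can be recovered.

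A second difficulty is that $\Gamma_n$ must be built without knowing the length of the computation. For this reason $\Gamma_n$ stores only the input, while $K_2$ stores the computation. The group $K_1$ stores the sum of these two functions, and $\Gamma_n$ is recovered from $K_1\times K_2$ by subtraction.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the terminology and translates a Turing machine into affine rules. Section~\ref{sec:sim} constructs the word and the groups that represent functions. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:dec} shows that neither of its two hypotheses can be dropped. Section~\ref{sec:compl} determines the complexity of the joins, and Section~\ref{sec:concl} collects the results.

\section{Preliminary constructions}
\label{sec:prelim}

\subsection{Varieties, pseudovarieties, and joins}

For background on varieties of groups, see~\cite{Neu}. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$; longer commutators are left-normed. Modules are right modules. In a semidirect product $G\ltimes M$ with a $G$-module $M$, we have $[a,g]=a(g-1)$ for $a\in M$ and $g\in G$. A \emph{section} of a group is a quotient of one of its subgroups.

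A variety is \emph{finitely based} if it is defined by finitely many laws. One law then suffices: write the defining words in disjoint sets of variables and multiply them. For a variety $\vV$, let $\vV_\fin$ and $\vV_{\pfin}$ be the pseudovarieties of its finite groups and of its finite $p$-groups. Both are decidable if $\vV$ is finitely based. The variety defined by the law $w=1$ is denoted by~$\vW_w$.

The \emph{join} $\vV\vee\vW$ of two varieties is the variety defined by their common laws. The \emph{join} $\pV\vee\pW$ of two pseudovarieties consists of the sections of the groups $K_1\times K_2$ with $K_1\in\pV$ and $K_2\in\pW$. In particular, $\vV_\fin\vee\vW_\fin\subseteq(\vV\vee\vW)_\fin$.

\subsection{Recursive separability and Turing machines}

We call classes $\mathcal{C}\subseteq\mathcal{C}'$ of finite groups \emph{recursively inseparable} if no decidable class lies between them. Every class between them is then undecidable.

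Let $\XX$ and $\YY$ be the sets of those $n$ for which the $n$th partial recursive function takes at $n$ the value $0$ and $1$, respectively. These disjoint recursively enumerable sets are effectively inseparable~\cite[Chapter~7]{Rog}. In particular, no recursive set contains $\YY$ and is disjoint from~$\XX$.

Fix a prime~$p$. We use a deterministic Turing machine with a two-way infinite tape and the alphabet $\{0,\dots,\beta-1\}$, where $\beta$ is a power of~$p$. It has an initial state $q_0$ and two further states $q_\XX$ and $q_\YY$, to which no instruction applies. Every instruction moves the head by one cell. A tape \emph{carries $n$} if, read from the head to the right, it begins with $1^n0$; all other cells may contain arbitrary symbols. We choose the machine so that the following holds:
\begin{itemize}
\item if $n\in\XX$ (respectively, $n\in\YY$), then on every tape carrying $n$ the machine halts in $q_\XX$ (respectively, in $q_\YY$), and the number of steps is bounded in terms of $n$ alone.
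\end{itemize}
To obtain such a machine, take one that distinguishes $\XX$ from $\YY$ on an otherwise blank tape. Make it enclose the input between two markers and erase each new cell when it moves a marker outwards. Then pad the alphabet.

\subsection{Affine rules}

We encode the two halves of the tape by numbers, as in the modular machines of Aanderaa and Cohen~\cite{AC}. Following Bennett~\cite{Ben}, we also record the executed instructions, which makes the steps reversible.

Number the instructions by $2,3,\dots$, and let $\gamma$ be a power of $p$ greater than all these numbers. Put $\operatorname{st}(0)=q_0$, and let $\operatorname{st}(i)$ be the state entered by instruction~$i$. We leave $\operatorname{st}(1)$ undefined.

Let $\Omega=\Z_p^3$, where $\Z_p$ is the ring of $p$-adic integers. In a triple $(r,b,c)\in\Omega$, the base-$\beta$ digits of $c$ list the scanned cell and the cells to its right, and those of $b$ list the cells to its left. The \emph{state} of the triple is $\operatorname{st}(r\bmod\gamma)$, if this is defined. The tape carries $n$ exactly when
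$$
c\equiv c_n\pmod{\beta^{n+1}},\qquad\text{where } c_n=1+\beta+\dots+\beta^{n-1}.
$$

Suppose that instruction $i$ applies in state $q$ to the symbol $\sigma$ and writes~$\sigma'$. For every $j$ with $\operatorname{st}(j)=q$, we introduce the \emph{rule}
$$
(\gamma r+j,\ b,\ \beta c+\sigma)\ \to\ (\gamma(\gamma r+j)+i,\ \beta b+\sigma',\ c)
$$
if the head moves to the right, and the rules
$$
(\gamma r+j,\ \beta b+\tau,\ \beta c+\sigma)\ \to\ (\gamma(\gamma r+j)+i,\ b,\ \beta(\beta c+\sigma')+\tau),\qquad 0\leqslant\tau<\beta,
$$
if it moves to the left. There are finitely many rules. We write a rule as $\ell\to\ell'$ and regard $\ell$ and $\ell'$ as maps $\Omega\to\Omega$.

\begin{lemma}
\label{lem:X}
If $n\in\XX$, then a triple with state $q_\XX$ is obtained from $(0,0,c_n)$ by finitely many applications of rules, with non-negative integer values of $r$, $b$, and~$c$.
\end{lemma}

\begin{proof}
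Follow the computation on the tape that carries $n$ and has $0$ in all other cells.
\end{proof}

\begin{lemma}
\label{lem:Y}
If $n\in\YY$, then there is a clopen set $O_n\subseteq\Omega$ such that
\begin{itemize}
\item[\rm(a)] for every rule $\ell\to\ell'$ and every $t\in\Omega$, we have $\ell(t)\in O_n$ if and only if $\ell'(t)\in O_n$;
\item[\rm(b)] no triple in $O_n$ has state $q_\XX$;
\item[\rm(c)] for every $c$, we have $(1,0,c)\notin O_n$, while $(0,0,c)\in O_n$ if and only if $c\equiv c_n\pmod{\beta^{n+1}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each side of a rule is a homeomorphism of $\Omega$ onto a clopen subset. The images of the left sides are pairwise disjoint, because a point of such an image determines $j$ and $\sigma$, hence $i$, and then $\tau$ if it is present. The images of the right sides are pairwise disjoint as well, because a point determines $i$, $j$, and $\tau$ if it is present. So the rules together define a homeomorphism $\theta$ between two clopen subsets of~$\Omega$. Its range contains no triple with $r\equiv0$ or $r\equiv 1\pmod\gamma$.

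Let $I_n$ be the clopen set of triples with $r\equiv0\pmod\gamma$ and $c\equiv c_n\pmod{\beta^{n+1}}$, and put $O_n=\bigcup_{i\geqslant0}\theta^i(I_n)$. All computations starting in $I_n$ halt in $q_\YY$ within a common time bound. Hence only finitely many sets in this union are non-empty, $O_n$ is clopen, and (b) holds. The set $O_n$ is closed under~$\theta$. It is closed under $\theta^{-1}$ because $\theta$ is injective and $I_n$ misses its range. This gives~(a). Property (c) follows from the observation on the range of~$\theta$.
\end{proof}

\section{Representing functions by a word}
\label{sec:sim}

\subsection{The words we shall use}

Let $F$ be the free group on $x$ and~$y$. Fix a non-trivial word $w\in F$ that is a law of $\vA^4_{\pfin}$. Since $w$ is a law of all finite abelian $p$-groups, $w\in F'$.

The Magnus map $x\mapsto1+X_1$, $y\mapsto1+X_2$ embeds $F$ in the group of units of the non-commutative power series ring $\Fp\langle\!\langle X_1,X_2\rangle\!\rangle$. Indeed, if the syllables of a reduced word have exponents $p^{k_i}n_i$ with $p\nmid n_i$, then the corresponding monomial with exponents $p^{k_i}$ has coefficient $\prod n_i\ne0$. Thus
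$$
w\mapsto 1+P+(\text{terms of higher degree}),
$$
where $P\ne0$ is homogeneous of some degree $\nu\geqslant2$. Let $R$ be the quotient of the power series ring by the terms of degree greater than $\nu$, and let $J$ be the image of $F$ in~$R$. Then $J$ is a finite $p$-group of nilpotency class at most~$\nu$. The group $F$ acts on $R$ by right multiplication, and
\begin{equation}
\label{eq:P}
gP=Pg=P\qquad(g\in F).
\end{equation}

Put $s=p^6$ and $e=p^9|J|$. In the variables $x_1,\dots,x_5$, define the words
$$
v=[x_2,\underbrace{x_1,\dots,x_1}_{\nu}],\qquad u=v^p,\qquad m=[v,v^{x_1}],\qquad z=[x_1,x_2]^e,
$$
$$
\alpha_0=1,\qquad\alpha_1=x_1,\qquad\alpha_2=x_2,\qquad\alpha_i=x_1^ix_i^s\quad(i=3,4,5).
$$
Let $Q=\Fp^6$, and list its elements as $\varepsilon^1,\dots,\varepsilon^s$. For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_5)\in Q$, with entries taken in $\{0,\dots,p-1\}$, put $\eta_\varepsilon=(u^{\alpha_0})^{\varepsilon_0}\cdots(u^{\alpha_5})^{\varepsilon_5}$. The main word is
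$$
f(x_1,\dots,x_5)=[z,\ m^{\eta_{\varepsilon^1}},\ \dots,\ m^{\eta_{\varepsilon^s}}].
$$

Call a tuple $\bg=(g_1,\dots,g_5)\in F^5$ \emph{good} if $g_1\equiv x$ and $g_2\equiv y$ modulo $F'F^s$. In this case the images of $g_1$ and $g_2$ form a basis of $(F/F')\otimes\Z_p$. Let $\crd\bg\in\Omega$ be the triple of the coefficients of $g_1$ in the expansions of $g_3$, $g_4$, and $g_5$ in this basis. Simultaneous conjugation of the entries preserves goodness and~$\crd$.

If $\bg$ is good, the linear terms of the Magnus series of $g_1$ and $g_2$ are $X_1$ and~$X_2$. Therefore,
\begin{equation}
\label{eq:w}
w(g_1,g_2)=1+P\quad\text{in }R.
\end{equation}

We shall also use the Fox derivative $\partial\colon F\to\Z[F]$ given by
$$
\partial x=0,\qquad\partial y=1,\qquad\partial(gh)=(\partial g)h+\partial h.
$$
Let $F\to G$ be a homomorphism, $M$ a $G$-module, and $a\in M$. The homomorphism $F\to G\ltimes M$ defined by $x\mapsto x$ and $y\mapsto y\cdot a$ sends $g$ to $g\cdot(a\,\partial g)$. Here and below, we keep the same letter for an element of $F$ and its image when the target is clear.

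\subsection{Encoding tuples by subgroups}

Fix $k_0\geqslant6$ with $p^{k_0}>12\cdot2^\nu$. For $k\geqslant k_0$, put
$$
A_k=F/F'F^{p^k},\qquad B_k=A_k\ltimes(\Z/p^2)[A_k],\qquad\overline B=A_{k_0}\ltimes\Fp[A_{k_0}].
$$
We map $F$ to $B_k$ and to $\overline B$ by $g\mapsto g\cdot\partial g$. Let $H_k^0$ be the image of $F$ in $B_k$, and let $H_k^1$ be its image in $B_k\times J$. We call these two groups the \emph{base groups of level~$k$}. For $l\geqslant k$, there are natural homomorphisms
$$
H_l^1\to H_k^1\to H_k^0\to\overline B,
$$
compatible with the maps from~$F$.

Let $H$ be a base group of level~$k$. Let $E$ consist of the elements of $H$ whose $B_k$-component lies in $p(\Z/p^2)[A_k]$ and whose $J$-component, if there is one, is trivial. This is an elementary abelian normal subgroup of $H$ with trivial image in~$\overline B$. Division by $p$ identifies $E$ with a subspace of $\Fp[A_k]$. Conjugation by $h\in H$ then becomes multiplication by the image of $h$ in~$A_k$.

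For $\bg\in F^5$, let $\bar v(\bg)$ be the image of $\partial(v(\bg))$ in $\Fp[A_k]$. The commutator $v$ has weight $\nu+1$, so it is a law of~$J$. Hence the image of $u(\bg)$ in $H$ belongs to $E$ and corresponds to $\bar v(\bg)$. It follows that $\varepsilon\mapsto\eta_\varepsilon(\bg)$ defines a homomorphism $Q\to E$. Its image is
$$
L(\bg)=\operatorname{span}\{\bar v(\bg)\,\alpha_i(\bg):0\leqslant i\leqslant5\}.
$$

\begin{lemma}
\label{lem:sparse}
Let $\bg$ be good, and let $\sigma\in\Fp[A_k]$ be a non-zero element whose support has at most $12$ elements. Then $\bar v(\bg)\sigma\ne0$.
\end{lemma}

\begin{proof}
The image of $\partial[y,x]$ in $\Fp[A_k]$ is $x-1$. Write $[g_2,g_1]$ as a product of conjugates of $[y,x]^{\pm1}$. This gives
$$
\bar v(\bg)=\rho\,(x-1)(g_1-1)^{\nu-1},
$$
where the augmentation of $\rho\in\Fp[A_k]$ is the sum of the signs in that product. Computing in $F/[F',F]$, we see that this sum is the determinant of $(g_1,g_2)$ in $F/F'$, which is $1$ modulo~$p$. As $A_k$ is a $p$-group, $\rho$ is a unit.

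Each of the other $\nu$ factors has the form $a-1$ with $a$ of order~$p^k$. Multiplication by $a-1$ at most doubles the size of the support. An element annihilated by $a-1$ is constant on the cosets of $\langle a\rangle$, so it is zero or has support of size at least~$p^k$. Since $12\cdot2^\nu<p^k$, multiplying $\sigma$ by these factors one at a time never gives zero.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $\bg$ be good. Then $|L(\bg)|=s$. If $\bg'\in F^5$ and $L(\bg')=L(\bg)$, then $\bg'$ is good and $\crd\bg'\equiv\crd\bg\pmod{p^{k-6}}$.
\end{lemma}

\begin{proof}
Let $a_i$ and $a_i'$ be the images of $\alpha_i(\bg)$ and $\alpha_i(\bg')$ in~$A_k$. Put $\Sigma=\{a_0,\dots,a_5\}$ and $\Lambda=\{0,1,3,4,5\}$. In $A_k/A_k^s=(\Z/s)^2$, the element $a_\lambda$ becomes $(\lambda,0)$ for $\lambda\in\Lambda$, and $a_2$ becomes $(0,1)$. These six points are distinct, so $L(\bg)$ has dimension six by Lemma~\ref{lem:sparse}.

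Suppose that $L(\bg')=L(\bg)$. Then $a'_0,\dots,a'_5$ are distinct, and $\bar v(\bg')=\bar v(\bg)\sigma$ for a non-zero $\sigma$ supported in~$\Sigma$. For every $i$, we have $\bar v(\bg)\sigma a_i'=\bar v(\bg)\sigma_i$ for some $\sigma_i$ supported in~$\Sigma$. Lemma~\ref{lem:sparse} gives $\sigma a'_i=\sigma_i$. Choosing $\tau$ in the support of $\sigma$, we obtain
\begin{equation}
\label{eq:shift}
\{\tau a'_0,\dots,\tau a'_5\}=\Sigma.
\end{equation}

Let $\bar\tau$ and $\bar a$ be the images of $\tau$ and $a'_1$ in the additive group $(\Z/s)^2$. By~\eqref{eq:shift}, the five points $\bar\tau+\lambda\bar a$, where $\lambda\in\Lambda$, are distinct members of $(\Lambda\times\{0\})\cup\{(0,1)\}$. For at least one of the index pairs $\{0,1\}$ and $\{3,4\}$, both points have second coordinate zero. So the second coordinates of $\bar a$ and $\bar\tau$ vanish.

We can now write $\bar\tau=(i,0)$ and $\bar a=(j,0)$ with integers $i,j$ such that $i\in\Lambda$ and $i+j\in\Lambda$. For $\lambda\in\Lambda$, the integer $i+j\lambda$ is congruent modulo $s$ to a member of $\Lambda$ and differs from it by at most $30<s$. Thus $\lambda\mapsto i+j\lambda$ permutes the set of integers $\Lambda$, and $j=\pm1$. If $j=-1$, then $i=5$, and $3$ is sent to $2\notin\Lambda$. Hence $j=1$ and $i=0$.

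The elements of $\Sigma$ are distinct modulo $A_k^s$, so $\tau a'_\lambda=a_\lambda$ for all $\lambda\in\Lambda$. By~\eqref{eq:shift}, also $\tau a_2'=a_2$. The case $\lambda=0$ gives $\tau=1$. Therefore $g_1'=g_1$, $g_2'=g_2$, and $(g_\lambda')^s=g_\lambda^s$ for $\lambda=3,4,5$ hold in~$A_k$. Both remaining assertions follow.
\end{proof}

\subsection{The groups we shall use}

Let $D$ be the group of upper unitriangular $3\times3$ matrices over $\Z/e$, and map $x,y$ to its two standard generators. It is a $p$-group of class two, and $D'$ is cyclic of order $e$, generated by $[x,y]$.

For a base group $H$, let $S=S_0\oplus\dots\oplus S_s$ be the commutative polynomial algebra $\Fp[\xi_h:h\in H]$ modulo the monomials of degree greater than~$s$. The group $H$ acts on $S$ by $(\xi_h)^{h'}=\xi_{hh'}$. Let $U$ be the multiplicative group of the elements with constant term~$1$. It is abelian, and its exponent divides $p^7$, since $p^7>s$. The group $(H\ltimes U)\times D$ acts on $M=S\otimes\Fp[D]$ by
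$$
(\sigma\otimes d)\cdot(h\omega,d')=\sigma^h\omega\otimes dd'.
$$
Put
$$
\widehat K(H)=\bigl((H\ltimes U)\times D\bigr)\ltimes M.
$$
This finite $p$-group is obtained from $H\times D$ by two extensions with abelian kernels. Consequently,
\begin{equation}
\label{eq:length}
\widehat K(H_k^0)\in\vA^4,\qquad\widehat K(H_k^1)\in\vA^{\nu+2}.
\end{equation}
Define a homomorphism $\varphi=\varphi_H\colon F\to\widehat K(H)$ by
$$
\varphi(x)=(x,x),\qquad\varphi(y)=\bigl(y(1+\xi_1),\,y\bigr)\cdot(1\otimes1).
$$
The subgroup $Z=S_s\otimes\Fp[D]$ is normal in $\widehat K(H)$ and is centralized by $U$ and~$M$. Conjugation by $\varphi(g)$ acts on $Z$ through the image of $g$ in $H\times D$.

For $\bg\in F^5$, let $\zeta(\bg)$ be the image of $\partial(z(\bg))$ in $\Fp[D]$.

\begin{lemma}
\label{lem:value}
Let $\bg\in F^5$. Let $\sum\mu_hh$ be the image of $\partial(m(\bg))$ in $\Fp[H]$, put $\mu=\sum\mu_h\xi_h$, and let $\eta(\varepsilon)\in E$ be the image of $\eta_\varepsilon(\bg)$. Then
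$$
\varphi(f(\bg))=\Bigl(\,\prod_{\varepsilon\in Q}\mu^{\eta(\varepsilon)}\Bigr)\otimes\zeta(\bg)\in Z.
$$
\end{lemma}

\begin{proof}
The exponent of $H'$ divides $p^2|J|$, and that of $U$ divides~$p^7$. So $z$ is a law of $(H\ltimes U)\times D$, and $\varphi(z(\bg))\in M$. The component of this element in $S_0\otimes\Fp[D]$ is $1\otimes\zeta(\bg)$.

The word $m$ is a law of $B_k$, $J$, and~$D$. Hence, modulo $M$, the element $\varphi(m(\bg))$ equals some $\omega\in U$. Reducing $U$ modulo the terms of degree at least two gives the module $S_1\cong\Fp[H]$, so the linear term of $\omega$ is~$\mu$. Since $U$ is abelian and commutes with $D$, the value of $m^{\eta_\varepsilon}$ modulo $M$ is $\omega^{\eta(\varepsilon)}$. Thus
$$
\varphi(f(\bg))=\varphi(z(\bg))\cdot\prod_{\varepsilon\in Q}\bigl(\omega^{\eta(\varepsilon)}-1\bigr).
$$
The product has $s$ factors without constant term. So only their linear terms and the degree-zero component of $\varphi(z(\bg))$ contribute.
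\end{proof}

\begin{lemma}
\label{lem:cancel}
Let $T$ be a linear map from $S_s$ to an $\Fp$-space such that $T(\sigma^a)=T(\sigma)$ for all $\sigma\in S_s$ and $a\in E$. Then, for every homomorphism $\eta\colon Q\to E$ and every $\mu=\sum\mu_h\xi_h$,
$$
T\Bigl(\,\prod_{\varepsilon\in Q}\mu^{\eta(\varepsilon)}\Bigr)=\sum_{h\in H}\mu_h\,T\Bigl(\,\prod_{\varepsilon\in Q}\xi_{h\eta(\varepsilon)}\Bigr).
$$
\end{lemma}

\begin{proof}
The left side is the sum, over all maps $\kappa\colon Q\to H$, of the terms
$$
\Bigl(\prod_\varepsilon\mu_{\kappa(\varepsilon)}\Bigr)\,T\Bigl(\prod_\varepsilon\xi_{\kappa(\varepsilon)\eta(\varepsilon)}\Bigr).
$$
The group $Q$ acts on these maps by translating the argument. Replacing $\kappa(\varepsilon)$ with $\kappa(\varepsilon+\delta)$ preserves the coefficient and transforms the monomial by $\eta(-\delta)\in E$. So the term is constant on each orbit. The size of the orbit of a non-constant map is divisible by $p$, and such an orbit contributes zero. The constant map with value $h$ has coefficient $\mu_h^s=\mu_h$.
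\end{proof}

\subsection{Forms and the functions they represent}

Let $C=\Fp[\overline B]\otimes R$, with the diagonal action of~$F$. A \emph{form} on a base group $H$ is an $F$-module homomorphism $T\colon S_s\to C$. It induces an $F$-module homomorphism $T\otimes1\colon Z\to C\otimes\Fp[D]$, whose kernel is normal in $\widehat K(H)$. Put
$$
N(H,T)=\varphi_H^{-1}\bigl(\ker(T\otimes1)\bigr),\qquad K(H,T)=F/N(H,T).
$$
Then $K(H,T)$ is a two-generator finite $p$-group and a section of $\widehat K(H)$.

If $g\in F$ and $\varphi(g)\in Z$, write $\|g\|_T=(T\otimes1)(\varphi(g))$. Two such elements $g$ and $g'$ are equal in $K(H,T)$ if and only if $\|g\|_T=\|g'\|_T$.

For a good tuple $\bg$, define a linear map $\Theta_{g_1,g_2}\colon R\to C\otimes\Fp[D]$ by
$$
\Theta_{g_1,g_2}(\rho)=\bigl((1\otimes\rho)\cdot\partial(m(\bg))\bigr)\otimes\zeta(\bg).
$$
It depends only on $g_1$ and $g_2$, and it does not depend on~$H$. We say that $T$ \emph{represents} a function $\psi\colon\Omega\to R$ if, for all $\bg\in F^5$,
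\begin{equation}
\label{eq:rep}
\|f(\bg)\|_T=\begin{cases}\Theta_{g_1,g_2}(\psi(\crd\bg))&\text{if $\bg$ is good,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}
\label{lem:rep}
Let $k\geqslant k_0$, and let $\psi\colon\Omega\to R$ depend only on the residues of its arguments modulo~$p^{k-6}$. Then $\psi$ is represented by a form on $H_k^1$, which is computable from $k$ and the table of~$\psi$. If all values of $\psi$ lie in $\Fp P$, then $\psi$ is also represented by a form on~$H_k^0$.
\end{lemma}

\begin{proof}
In the first case put $H=H_k^1$ and $C_0=C$. In the second put $H=H_k^0$ and $C_0=\Fp[\overline B]\otimes\Fp P$. In either case $C_0$ is a submodule of $C$, the action of $F$ on it factors through $H$, and $E$ acts on it trivially. In the second case this uses~\eqref{eq:P}.

For a subgroup $L\leqslant E$ of order $s$, put $\Phi(L)=\psi(\crd\bg)$ if $L=L(\bg)$ for some good $\bg$, and $\Phi(L)=0$ otherwise. By Lemma~\ref{lem:rigid}, this is well defined. Conjugating $\bg$ conjugates $L(\bg)$, and $F$ maps onto~$H$. Hence $\Phi$ is invariant under conjugation in~$H$.

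Define $T$ on the monomials of degree $s$ by
$$
T\Bigl(\,\prod_{a\in Lh}\xi_a\Bigr)=(1\otimes\Phi(L))\cdot h\qquad(L\leqslant E,\ |L|=s,\ h\in H),
$$
and let $T$ vanish on all other monomials. The set $Lh$ determines $L$, and it determines $h$ up to a left factor from~$E$. So $T$ is well defined. It commutes with the action of $H$ and takes values in~$C_0$. Thus it is a form, and Lemma~\ref{lem:cancel} applies to it.

Take $\bg\in F^5$, put $L=L(\bg)$, and use the notation of Lemma~\ref{lem:value}. If $\eta$ is not injective, then $\bg$ is not good. In this case every monomial $\prod_\varepsilon\xi_{h\eta(\varepsilon)}$ has a repeated variable, and $\|f(\bg)\|_T=0$ by Lemmas~\ref{lem:value} and~\ref{lem:cancel}. If $\eta$ is injective, this monomial corresponds to the coset $hL=(hLh^{-1})h$. The same lemmas give
$$
\|f(\bg)\|_T=\Bigl(\sum_h\mu_h\,(1\otimes\Phi(L))\cdot h\Bigr)\otimes\zeta(\bg).
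$$
For good $\bg$, this is $\Theta_{g_1,g_2}(\psi(\crd\bg))$. For any other $\bg$, we have $\Phi(L)=0$ by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{lemma}
\label{lem:comm}
If $T$ represents $\psi$, then, for all $\bg\in F^5$,
$$
\bigl\|[f(\bg),w(g_1,g_2)]\bigr\|_T=\begin{cases}\Theta_{g_1,g_2}(\psi(\crd\bg)P)&\text{if $\bg$ is good,}\\0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
The left side equals $\|f(\bg)\|_T\cdot(w(g_1,g_2)-1)$, which settles the second case. Let $\bg$ be good. The word $w$ is a law of the metabelian $p$-groups $\overline B$ and~$D$. So, by~\eqref{eq:w}, the element $w(g_1,g_2)-1$ acts on $\Fp[\overline B]\otimes R\otimes\Fp[D]$ by multiplying the middle factor by~$P$. By~\eqref{eq:P}, this multiplication commutes with the action of $\partial(m(\bg))$ on~$C$.
\end{proof}

\begin{lemma}
\label{lem:nonzero}
$\Theta_{x,y}(P)\ne0$.
\end{lemma}

\begin{proof}
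In this proof $v$, $m$, and $z$ are evaluated at $(x,y)$. By~\eqref{eq:P}, it suffices to show that $\partial z\neq0$ in $\Fp[D]$ and $\partial m\ne0$ in $\Fp[\overline B]$.

Put $t=[x,y]$. Then $\partial t=1-xt$. In $\Fp[D]$, we obtain
$$
\partial z=(1-xt)(1+t+\dots+t^{e-1})=(1-x)\sum_{d\in D'}d.
$$
This is non-zero because $x\notin D'$.

Put $v'=v^x$, so that $\partial v'=(\partial v)x$. Apply $\partial$ to the equality $vv'=v'vm$. Since $m=1$ in $\overline B$, we get
$$
\partial m=(\partial v)(v'-1)-(\partial v)x(v-1)\quad\text{in }\Fp[\overline B].
$$
The images of $v$ and $v'$ in the normal subgroup $\Fp[A_{k_0}]$ of $\overline B$ are $(x-1)^\nu$ and $(x-1)^\nu x$. By Lemma~\ref{lem:sparse}, they are linearly independent. Choose a linear functional $\lambda$ on this subgroup with $\lambda(v')=1$ and $\lambda(v)=0$.

Write the elements of $\overline B$ as $ab$, with $a\in A_{k_0}$ and $b$ in the normal subgroup. Consider the linear map $\Fp[\overline B]\to\Fp[A_{k_0}]$ sending $ab$ to $\lambda(b)a$. For $b'$ in the normal subgroup, it sends $ab(b'-1)$ to $\lambda(b')a$. Hence it sends $\partial m$ to the image of $\partial v$ in $\Fp[A_{k_0}]$, which is $(x-1)^\nu\ne0$.
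\end{proof}

A natural homomorphism $\pi\colon H\to H_1$ of base groups induces a homomorphism of the truncated polynomial algebras, $\xi_h\mapsto\xi_{\pi(h)}$, and hence a homomorphism $\widehat K(H)\to\widehat K(H_1)$. We denote these by $\pi$ as well. The last one maps $Z$ to the corresponding subgroup of $\widehat K(H_1)$, and $\pi\circ\varphi_H=\varphi_{H_1}$.

\begin{lemma}
\label{lem:sum}
For $i=1,2$, let $\pi_i\colon H\to H_i$ be a natural homomorphism of base groups, and let $T_i$ be a form on $H_i$ representing~$\psi_i$. Then the form $T=T_1\circ\pi_1+T_2\circ\pi_2$ represents $\psi_1+\psi_2$, and $K(H_1,T_1)$ is a section of $K(H,T)\times K(H_2,T_2)$.
\end{lemma}

\begin{proof}
Whenever $\|g\|_T$ is defined, so are $\|g\|_{T_1}$ and $\|g\|_{T_2}$, and
$$
\|g\|_T=\|g\|_{T_1}+\|g\|_{T_2}.
$$
The first assertion follows because $\Theta_{g_1,g_2}$ is linear. The same equality shows that $N(H,T)\cap N(H_2,T_2)\leqslant N(H_1,T_1)$. So $K(H_1,T_1)$ is a quotient of the image of $F$ in $K(H,T)\times K(H_2,T_2)$.
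\end{proof}

\section{Undecidable joins}
\label{sec:main}

\subsection{Laws describing the computations}

Let $\ell=(i_1r+j_1,\ i_2b+j_2,\ i_3c+j_3)$ be a triple of affine expressions with non-negative integer coefficients. Define the word
$$
f_\ell=f\bigl(x_1,\ x_2,\ x_3^{i_1}x_1^{j_1},\ x_4^{i_2}x_1^{j_2},\ x_5^{i_3}x_1^{j_3}\bigr).
$$
If $\ell$ is a constant triple, only $x_1$ and $x_2$ occur in~$f_\ell$. The substitution displayed here leaves $g_1$ and $g_2$ unchanged, and for a good tuple it replaces $\crd\bg$ with $\ell(\crd\bg)$.

Let $\vV$ be the variety of the groups in $\vA^{\nu+2}$ that satisfy the following finitely many laws:
\begin{align}
f_\ell&=f_{\ell'}&&\text{for every rule }\ell\to\ell';\label{law:1}\\
f_{(\gamma r+j,\,b,\,c)}&=1&&\text{for every $j$ with }\operatorname{st}(j)=q_\XX;\label{law:2}\\
f_{(0,0,c)}&=[f_{(1,0,c)},\,w(x_1,x_2)].\label{law:3}
\end{align}

For a natural number $n$, define $\psi_n\colon\Omega\to R$ by
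$$
\psi_n(r,b,c)=\begin{cases}1&\text{if }r\equiv1\!\!\pmod\gamma\text{ and }c\equiv c_n\!\!\pmod{\beta^{n+1}},\\0&\text{otherwise.}\end{cases}
$$
Let $k(n)$ be the least $k\geqslant k_0$ such that $\gamma$ and $\beta^{n+1}$ divide~$p^{k-6}$. Lemma~\ref{lem:rep} provides a form $T_n$ on $H^1_{k(n)}$ representing~$\psi_n$. Put
$$
\Gamma_n=K(H^1_{k(n)},T_n).
$$
This is the subgroup generated by two given elements in a given quotient of the finite group $\widehat K(H^1_{k(n)})$. So its multiplication table is computable from~$n$.

\begin{lemma}
\label{lem:mainX}
If $n\in\XX$, then $\Gamma_n\notin\vV\vee\vW_w$.
\end{lemma}

\begin{proof}
Substitute powers of $x_1$ for $x_3,x_4,x_5$ in~\eqref{law:1}. We see that $\vV$ satisfies $f_t=f_{t'}$ for any two consecutive triples $t,t'$ of the computation in Lemma~\ref{lem:X}. By~\eqref{law:2}, it satisfies $f_t=1$ for the last triple. Hence it satisfies $f_{(0,0,c_n)}=1$ and, by~\eqref{law:3}, the law
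\begin{equation}
\label{eq:common}
[f_{(1,0,c_n)},\,w(x_1,x_2)]=1.
\end{equation}
This law also holds in $\vW_w$, and therefore in $\vV\vee\vW_w$.

The tuple $\bg=(x,y,x,1,x^{c_n})$ is good, and $\psi_n(\crd\bg)=\psi_n(1,0,c_n)=1$. By Lemmas~\ref{lem:comm} and~\ref{lem:nonzero},
$$
\bigl\|[f(\bg),w(x,y)]\bigr\|_{T_n}=\Theta_{x,y}(P)\ne0.
$$
So \eqref{eq:common} fails in~$\Gamma_n$.
\end{proof}

\begin{lemma}
\label{lem:mainY}
If $n\in\YY$, then $\Gamma_n\in\vV_{\pfin}\vee\vA^4_{\pfin}$.
\end{lemma}

\begin{proof}
Let $\chi\colon\Omega\to R$ be equal to $P$ on the set $O_n$ of Lemma~\ref{lem:Y} and to $0$ elsewhere. Since $O_n$ is clopen and $\Omega$ is compact, there is $l\geqslant k(n)$ such that $\chi$ depends only on residues modulo~$p^{l-6}$. By Lemma~\ref{lem:rep}, some form $T'$ on $H_l^0$ represents~$\chi$. Put $K_2=K(H_l^0,T')$. By~\eqref{eq:length}, $K_2\in\vA^4_{\pfin}$.

Apply Lemma~\ref{lem:sum} to the natural homomorphisms $H_l^1\to H_{k(n)}^1$ and $H_l^1\to H_l^0$. We obtain a form $T$ on $H_l^1$ representing $\psi=\psi_n+\chi$ such that $\Gamma_n$ is a section of $K_1\times K_2$, where $K_1=K(H_l^1,T)$. It remains to prove that $K_1\in\vV$.

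By~\eqref{eq:length}, $K_1\in\vA^{\nu+2}$. Every assignment of elements of $K_1$ to $x_1,\dots,x_5$ lifts to a tuple $\bg\in F^5$. If $\bg$ is not good, both sides of each of the laws \eqref{law:1}--\eqref{law:3} are trivial in $K_1$, by \eqref{eq:rep} and Lemma~\ref{lem:comm}. If $\bg$ is good, the same two formulas reduce these laws to the following equalities, where $t=(r,b,c)=\crd\bg$:
$$
\psi(\ell(t))=\psi(\ell'(t)),\qquad\psi(\gamma r+j,b,c)=0,\qquad\psi(0,0,c)=\psi(1,0,c)P.
$$

None of the triples in the first two equalities has first coordinate congruent to $1$ modulo~$\gamma$. So $\psi=\chi$ on these triples, and the equalities follow from Lemma~\ref{lem:Y}(a) and~(b). By Lemma~\ref{lem:Y}(c), both sides of the third equality are $P$ if $c\equiv c_n\pmod{\beta^{n+1}}$, and both are $0$ otherwise.
\end{proof}

\subsection{Recursive inseparability of the joins}

\begin{theorem}
\label{th:main}
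Let $p$ be a prime, and let $w$ be a non-trivial word that is a law of all finite $p$-groups of derived length at most four. Then there is a solvable variety $\vV$, defined by a single law, such that the classes
$$
\vV_{\pfin}\vee\vA^4_{\pfin}\ \subseteq\ (\vV\vee\vW_w)_\fin
$$
are recursively inseparable. Moreover, membership in any class between them is undecidable even for two-generator finite $p$-groups.
\end{theorem}

\begin{proof}
We may assume that $w\in F$. Indeed, substituting free generators of a subgroup of $F$ for the variables of $w$ gives a non-trivial consequence of $w$, and this can only enlarge~$\vW_w$.

Let $\vV$ be the variety defined above, and let $\mathcal{C}$ lie between the two classes. By Lemmas~\ref{lem:mainX} and~\ref{lem:mainY}, the set $\{n:\Gamma_n\in\mathcal{C}\}$ contains $\YY$ and is disjoint from~$\XX$. So it is not recursive.
\end{proof}

\begin{corollary}
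\label{cor:pv}
Let $\pW$ be a pseudovariety of groups that satisfies a non-trivial law and contains $\vA^4_{\pfin}$ for some prime~$p$. Then there is a finitely based solvable variety $\vV$ such that $\vV_\fin\vee\pW$ and $\vV_{\pfin}\vee\pW$ are undecidable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to a non-trivial law $w$ of~$\pW$. Both joins lie between the two classes of the theorem.
\end{proof}

In the same way we obtain the following statements.

\begin{corollary}
\label{cor:var}
Let $\vW$ be a variety, other than the variety of all groups, that contains $\vA^4_{\pfin}$ for some prime~$p$. Then there is a finitely based solvable variety $\vV$ such that the three classes
$$
\vV_{\pfin}\vee\vW_{\pfin},\qquad\vV_\fin\vee\vW_\fin,\qquad(\vV\vee\vW)_\fin
$$
are undecidable. In particular, this holds for $\vW=\vA^d$, for every $d\geqslant4$ and every~$p$.
\end{corollary}

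\begin{corollary}
There are two pseudovarieties of groups, each defined by a single law, whose join is undecidable. For every prime $p$, there are two decidable pseudovarieties of $p$-groups whose join is undecidable.
\end{corollary}

\section{Decidable joins}
\label{sec:dec}

Corollary~\ref{cor:pv} requires $\pW$ to be large enough and also to satisfy a law. We show by standard arguments that neither requirement can be omitted.

\subsection{Derived length two}

\begin{lemma}
\label{lem:upper}
If $\vV$ and $\vW$ are finitely based, then $\vV_\fin\vee\vW_\fin$ is in $\Sigma^0_1$, and $(\vV\vee\vW)_\fin$ is in~$\Pi^0_1$.
\end{lemma}

\begin{proof}
For the first class, enumerate the pairs of finite groups from $\vV$ and $\vW$ and the sections of their products. For the complement of the second, enumerate the words derivable from both bases and test them in the given group.
\end{proof}

\begin{proposition}
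\label{prop:rf}
Let $\vV$ and $\vW$ be finitely based varieties, and suppose that all finitely generated groups in $\vW$ are residually finite. Then the classes $\vV_\fin\vee\vW_\fin$ and $(\vV\vee\vW)_\fin$ coincide and are decidable.
\end{proposition}

\begin{proof}
Let $\Gamma=G/N$ be a finite group in $\vV\vee\vW$, where $G$ is free of finite rank. Let $V$ and $W$ be the verbal subgroups of $G$ corresponding to $\vV$ and~$\vW$. Then $V\cap W\leqslant N$. Put $N_0=V(N\cap W)$. By the modular law, $N_0\cap W=N\cap W$.

The image of $N$ in $G/N_0$ is finitely generated and has finite index. It is a quotient of $N/(N\cap W)$, so it belongs to~$\vW$. Hence $G/N_0$ is residually finite. The image of $W$ in $G/N_0$ is finite. Thus $G$ has a normal subgroup $N_1\geqslant N_0$ of finite index with $N_1\cap W=N\cap W$.

Put $N_2=(N_1\cap N)W$. Then $G/N_1\in\vV_\fin$ and $G/N_2\in\vW_\fin$, while $N_1\cap N_2=(N_1\cap N)(N_1\cap W)\leqslant N$. So $\Gamma\in\vV_\fin\vee\vW_\fin$. Decidability follows from Lemma~\ref{lem:upper}.
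\end{proof}

By a theorem of P.~Hall~\cite{Hal}, finitely generated metabelian groups are residually finite.

\begin{corollary}
If $d\leqslant2$ and $\vV$ is finitely based, then $\vV_\fin\vee\vA^d_\fin$ and $(\vV\vee\vA^d)_\fin$ are decidable.
\end{corollary}

\subsection{Unbounded derived length}

A pseudovariety $\pW$ of groups is \emph{saturated} if, whenever a finite group $G$ maps onto a member of $\pW$, some subgroup of $G$ belonging to $\pW$ is already mapped onto it. The pseudovarieties of all finite $p$-groups, nilpotent groups, and solvable groups are saturated. Indeed, a minimal supplement to the kernel meets the kernel inside its own Frattini subgroup, and these three classes are closed under Frattini extensions.

\begin{proposition}
\label{prop:sat}
If $\pV$ and $\pW$ are decidable pseudovarieties of groups and $\pW$ is saturated, then $\pV\vee\pW$ is decidable.
\end{proposition}

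\begin{proof}
For a finite group $G$, let $G^\pV$ be the least normal subgroup with quotient in~$\pV$. This subgroup is fully invariant, and a surjection $G\to G_1$ maps it onto~$G_1^\pV$. We claim that $\Gamma\in\pV\vee\pW$ if and only if there is a subgroup $\Delta\leqslant\Gamma\times\Gamma$ such that
\begin{itemize}
\item the first projection of $\Delta$ is $\Gamma$, and the second belongs to $\pW$;
\item $\Delta^\pV$ is contained in the diagonal.
\end{itemize}
This condition is decidable.

Given such a $\Delta$, the subgroup $\Delta^\pV$ meets the kernel of the second projection trivially. Hence $\Delta$ and its quotient $\Gamma$ belong to $\pV\vee\pW$.

Conversely, let $\Gamma$ be a section of $K_1\times K_2$ with $K_1\in\pV$ and $K_2\in\pW$. Take a surjection $\pi\colon G\to\Gamma$, where $G$ is a free group of finite rank in the variety generated by $K_1\times K_2$. The group $G$ embeds in a finite power of $K_1\times K_2$. So it is finite, and $G^\pV\cap G^\pW=1$. By saturation, $G=G_0G^\pW$ for some subgroup $G_0\in\pW$. Choosing the images of the free generators, we obtain a homomorphism $\rho\colon G\to G_0$ with $\rho(g)\equiv g$ modulo $G^\pW$ for all~$g$. For $g\in G^\pV$, we have $g^{-1}\rho(g)\in G^\pV\cap G^\pW=1$. Thus $\Delta=\{(\pi(g),\pi(\rho(g))):g\in G\}$ is as required.
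\end{proof}

\section{Computational complexity}
\label{sec:compl}

The bounds of Lemma~\ref{lem:upper} are attained.

\begin{theorem}
Let $\vW$ be a finitely based variety satisfying the hypotheses of Corollary~\ref{cor:var}, and let $\vV$ be the variety constructed for it. Then $\vV_\fin\vee\vW_\fin$ is $\Sigma^0_1$-complete, and $(\vV\vee\vW)_\fin$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Since $\XX$ and $\YY$ are effectively inseparable, a recursively enumerable set that contains one of them and is disjoint from the other is creative. By Myhill's theorem, such a set is many-one complete for $\Sigma^0_1$; see~\cite[Chapters~7 and~11]{Rog}. By Lemmas~\ref{lem:mainX}, \ref{lem:mainY}, and~\ref{lem:upper}, this applies to both
$$
\{n:\Gamma_n\in\vV_\fin\vee\vW_\fin\}\qquad\text{and}\qquad\{n:\Gamma_n\notin\vV\vee\vW\}.
$$
The map $n\mapsto\Gamma_n$ gives the lower bounds, and Lemma~\ref{lem:upper} gives the upper bounds.
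\end{proof}

\section{Conclusion}
\label{sec:concl}

\subsection{A remark on regular languages}

The join of two pseudovarieties of groups is also their join as pseudovarieties of monoids. Under Eilenberg's correspondence~\cite{Eil}, it describes the Boolean combinations of languages recognized by groups from the two classes. The group $\Gamma_n$ is the syntactic monoid of the language of words over $\{x,y\}$ that equal $1$ in~$\Gamma_n$. So, for $d\geqslant4$ and the corresponding $\vV$, no algorithm decides whether the language of a given permutation automaton over two letters is a Boolean combination of languages recognized by groups in $\vV_\fin$ and in~$\vA^d_\fin$.

\subsection{Summary of results}

In the table, $\vV$ ranges over the finitely based varieties of groups.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
\textbf{Pseudovariety $\pW$}&\textbf{The join $\vV_\fin\vee\pW$}\\
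\hline\hline
$\vA^d_\fin$ with $d\leqslant2$&decidable for every $\vV$\\
\hline
$\vA^d_\fin$ with $d\geqslant4$&$\Sigma^0_1$-complete for some $\vV$\\
\hline
any $\pW\supseteq\vA^4_{\pfin}$ satisfying a non-trivial law&undecidable for some $\vV$\\
\hline
all finite $p$-groups, nilpotent groups, or solvable groups&decidable for every $\vV$\\
\hline
\end{tabular}
\end{center}

For the classes $(\vV\vee\vA^d)_\fin$, the first row is unchanged, and the second holds with $\Pi^0_1$ in place of~$\Sigma^0_1$.

\subsection{Future work}

We have not determined whether the join of a finitely based variety with $\vA^3$ always has a decidable class of finite members. Our group $K_2$ uses two abelian layers over a metabelian group, while Proposition~\ref{prop:rf} does not apply to~$\vA^3$.

Another question concerns the number of variables. Laws \eqref{law:1}--\eqref{law:3} use five variables, and the undecidability proof remains valid without the solvability law. We do not know whether laws in two variables suffice.

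\begin{thebibliography}{99}

\bibitem{AC} S.~Aanderaa and D.\,E.~Cohen. Modular machines, the word problem for finitely presented groups and Collins' theorem. In \emph{Word Problems II}, North-Holland, 1980, 1--16.

\bibitem{ABR} D.~Albert, R.~Baldinger, and J.~Rhodes. Undecidability of the identity problem for finite semigroups. \emph{J. Symbolic Logic}, 57(1):179--192, 1992.

\bibitem{Alm} J.~Almeida. Pseudovarieties of semigroups. arXiv:2503.22546, 2025.

\bibitem{AS} K.~Auinger and B.~Steinberg. On the extension problem for partial permutations. \emph{Proc. Amer. Math. Soc.}, 131:2693--2703, 2003.

\bibitem{Ben} C.\,H.~Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17:525--532, 1973.

\bibitem{Bry} R.\,M.~Bryant. Some infinitely based varieties of groups. \emph{J. Austral. Math. Soc.}, 16:29--32, 1973.

\bibitem{Eil} S.~Eilenberg. \emph{Automata, Languages, and Machines}, Vol.~B. Academic Press, 1976.

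\bibitem{Hal} P.~Hall. On the finiteness of certain soluble groups. \emph{Proc. London Math. Soc.} (3), 9:595--622, 1959.

\bibitem{Kl73} Yu.\,G.~Kleiman. On a basis of the product of varieties of groups. \emph{Math. USSR-Izv.}, 7(1):91--94, 1973.

\bibitem{Kl79} Yu.\,G.~Kleiman. Identities and some algorithmic problems in groups. \emph{Dokl. Akad. Nauk SSSR}, 244(4):814--818, 1979.

\bibitem{Kl83} Yu.\,G.~Kleiman. Some questions in the theory of varieties of groups. \emph{Math. USSR-Izv.}, 22(1):33--65, 1984.

\bibitem{Neu} H.~Neumann. \emph{Varieties of Groups}. Springer, 1967.

\bibitem{Rog} H.~Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Ryb} M.~Rybakov. Recursive inseparability of classical theories of a binary predicate and non-classical logics of a unary predicate. arXiv preprint, 2025.

\bibitem{Tra} B.\,A.~Trakhtenbrot. On recursive separability. \emph{Dokl. Akad. Nauk SSSR}, 88:953--956, 1953.

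\end{thebibliography}

\end{document}
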